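\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Rev}[1]{\mathbf{Rev}[#1]}
\newcommand{\MP}[1]{\mathbf{MP}[#1]}
\newcommand{\ipsi}{\overline{\psi}_n}
\newcommand{\iR}{\overline{R}}

\begin{document}
\title{Optimal Crowdsourcing Contests by a Change of Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chawla, Hartline, and Sivan determined which contests maximize the expected quality of the best submission. Winner-take-all is optimal when prizes depend only on rank, and an ironed virtual value maximizer is optimal among all symmetric contests. We derive both statements from one observation, whose proof is two lines long: the expected best submission in a contest is the revenue of an ordinary auction, with the same allocation rule, after an increasing change of values. Their virtual value is then Myerson's, and their multi-page computation for rank-based prizes becomes the remark that the second-highest value exceeds the lower ones. We also give short direct proofs of their approximation guarantees, with the factors $2$ and $4$ lowered to $2-1/n$ and $3-2/n$ for $n$ contestants.
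\end{abstract}

\section{Introduction}

A firm that posts a design or programming task online may receive hundreds of solutions and use one. Chawla, Hartline, and Sivan~\cite{CHS11} asked how such a firm should divide its prize money, and how much it loses by discarding the other solutions. This note gives simpler proofs of their answers.

A contest is an all-pay auction in which skills are values and submissions are bids. The firm cares about the largest bid, whereas auction theory is built around the sum of the bids. For this reason~\cite{CHS11} develops a theory parallel to Myerson's~\cite{Mye81}, with a new virtual value, and treats rank-based prizes by a separate calculation.

We show that the two objectives are the same problem on different inputs. Suppose that $n$ values are drawn from $F$, and replace each value $v$ by its \emph{discounted value}
\[
w(v)=v\cdot\frac{1+F(v)+\dots+F(v)^{n-1}}{n}.
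\]
The expected largest bid under the original values equals the revenue under the discounted values (Lemma~\ref{lem:main}). Since $w$ is increasing, the change preserves ranks and preserves monotonicity of allocation rules. Facts about revenue therefore carry over.

We take the results of~\cite{CHS11} in their original order. The first says that a highest-bid-wins contest wastes at most half of the submitted work. We prove it by noting that each loser produces, on average, at most a $1/n$ fraction of what the winner does (Theorem~\ref{thm:util}). A second short argument compares these contests with the optimal auction for arbitrary distributions (Theorem~\ref{thm:three}).

The next two results make up the main theorem, which describes the optimal contest. Among \emph{static} contests, which fix a prize for each rank, winner-take-all is optimal (Theorem~\ref{thm:static}). After the change of values, $k$ equal prizes yield the $(k+1)$st highest discounted value, so $k=1$ is best. Among all symmetric contests, the optimum shares the reward among the agents with the largest positive ironed virtual value (Theorem~\ref{thm:opt}). After the change of values, this is Myerson's optimal auction. We write out the ironing argument and the all-pay implementation, so that the main theorem relies on no auction theory beyond the payment identity.

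The last result concerns a designer who does not know $F$. We recover it in Section~\ref{sec:prior}, where the change of values also gives a sharper comparison with the optimal contest.

\paragraph{Related Work.}
The model is due to DiPalantino and Vojnovi\'c~\cite{DV09}. Glazer and Hassin~\cite{GH88} and Moldovanu and Sela~\cite{MS01} proved that a single prize maximizes \emph{total} output under linear costs, and Moldovanu and Sela~\cite{MS06} studied the highest output. Our references to the proofs and constants of~\cite{CHS11} are to its arXiv version.

The proof of the static theorem in~\cite{CHS11} differentiates the objective with respect to a prize and determines the sign through repeated integration by parts and a Gamma function evaluation. Later treatments compare prize structures by single crossing. See Vojnovi\'c~\cite[Chapter~3]{Voj15} for the technique, and Deng et al.~\cite{DLLQ25}, who use it for parallel contests and a family of weighted objectives. The closest proof to ours is that of Liu et al.~\cite[Proposition~3]{LLLQY26}. They write the prize vector as a mixture of $k$ equal prizes, as we do, and reach an integral with the same weight $1-F^n$. They then compare consecutive values of $k$ using a monotone ratio lemma, a Beta integral, and an induction. The change of values removes those three steps.

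The interchange of integrals behind Lemma~\ref{lem:main} thus appears already in~\cite{CHS11,LLLQY26}. What we add is to read the result as revenue under an increasing change of values, which we have not seen elsewhere. The ironing argument is Myerson's, in the revenue curve form of Bulow and Roberts~\cite{BR89} and Hartline~\cite{Har}; viewing an allocation rule as a random price is standard there too. Theorem~\ref{thm:three} adapts the usual comparison between an anonymous price and the optimal auction~\cite{CHMS10,DFK16}.

\section{Preliminaries}

\paragraph{Auction Theory.}
There are $n\ge2$ agents. Their values are independent draws from a distribution $F$ with positive density $f$ on $V=(\ell,h)$, where $0\le\ell<h\le\infty$. We write $q(z)=1-F(z)$ and $y^+=\max(y,0)$. The $k$th highest value is $v_{(k)}$, and $v_{(n+1)}=\ell$. An agent with value $v$, expected allocation $x(v)\in[0,1]$, and expected payment $b(v)$ has utility $vx(v)-b(v)$.

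\begin{theorem}[Payment identity~\cite{Mye81}]\label{thm:bne}
Every value has non-negative utility, and none gains by imitating another, if and only if $x$ is non-decreasing and
$b(v)=vx(v)-\int_\ell^v x(z)\,dz-u$ for a constant $u\ge0$.
\end{theorem}

Set $x=0$ to the left of $\ell$, and let $dx$ be the Stieltjes measure of $x$. It lives on $[\ell,h)$ and has mass at most $1$. Wherever $x$ is continuous, and hence with probability one,
\begin{equation}\label{eq:price}
b(v)=\int_{[\ell,v]} z\,dx(z)-u .
\end{equation}
In effect the agent faces a random price $z$ drawn from $dx$. By Fubini's theorem,
\begin{equation}\label{eq:rev}
\E[x(v)]=\int q(z)\,dx(z),\qquad \E[b(v)]=\int z\,q(z)\,dx(z)-u .
\end{equation}
For $v<v'$, the two incentive constraints put $b(v')-b(v)$ between $v(x(v')-x(v))$ and $v'(x(v')-x(v))$. So $b$ and $x$ order the values in the same way, ties included.

\paragraph{Crowdsourcing.}
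An agent of skill $v$ pays $b/v$ to submit work of quality $b\ge0$, her \emph{bid}. A contest maps the bids to non-negative shares of a unit reward, summing to at most $1$. Multiplying her utility by $v$ gives the all-pay utility $vx-b$. A contest is \emph{symmetric} if it treats the agents alike. As in~\cite{CHS11}, we evaluate such a contest $\A$ at a symmetric Bayes-Nash equilibrium, with common bid function $b$. Theorem~\ref{thm:bne} applies because an agent can always bid zero. The \emph{revenue} and \emph{maximum payment} are
\[
\Rev{\A}=\E\Big[\sum_i b(v_i)\Big],\qquad \MP{\A}=\E\Big[\max_i b(v_i)\Big].
\]
We write $\Rev{\OPT}$ for the optimal revenue of a single-item auction.

For $r\in[\ell,h)$, let $\A_r$ give the whole reward to the highest bid, provided it is at least $rF(r)^{n-1}$. Its standard equilibrium has $u=0$, with $x(v)=F(v)^{n-1}$ for $v\ge r$ and $x(v)=0$ for $v<r$. The contest $\A_\ell$ is winner-take-all with no reserve.

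\paragraph{Tail Assumption.}
Whenever virtual values are involved, we assume that $zq(z)\to0$ as $z\to h$. This holds for every distribution with finite mean. It is implicit in~\cite{CHS11}, whose virtual surplus formula fails for $F(z)=1-1/z$. Theorems~\ref{thm:util}, \ref{thm:three}, and~\ref{thm:static} do not use it.

\section{Utilization and approximation ratios}

We first bound the work that a highest-bid-wins contest discards.

\begin{theorem}\label{thm:util}
For every $r$, $\Rev{\A_r}\le(2-1/n)\,\MP{\A_r}$.
\end{theorem}

\begin{proof}
The ratio $b(v)/F(v)^{n-1}$ is non-decreasing. Indeed, it is zero below $r$, and above $r$ it is, by~\eqref{eq:price}, the mean of the random price given that the price is at most $v$. Condition on the highest value being $v$. For each of the other $n-1$ agents, $T=F(v_j)/F(v)$ is uniform on $[0,1]$. Her bid is at most $T^{n-1}b(v)$, which has mean $b(v)/n$.
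\end{proof}

\paragraph{Approximation ratio.}
The distribution $F$ is \emph{regular} if Myerson's virtual value $z-q(z)/f(z)$ is non-decreasing. In that case the allocation rule of some $\A_r$ is revenue-optimal~\cite{Mye81}, which gives the following.

\begin{corollary}
If $F$ is regular, then $\Rev{\OPT}\le(2-1/n)\,\MP{\A_r}$ for some $r$.
\end{corollary}

For general distributions, \cite{CHS11} loses a second factor of $2$ by invoking~\cite{CHMS10}. A direct comparison loses less.

\begin{theorem}\label{thm:three}
For every $F$, $\Rev{\OPT}\le(3-2/n)\sup_r\MP{\A_r}$.
\end{theorem}

\begin{proof}
Let $M$ be the supremum and let $m=2n-1$. Fix $z\in[\ell,h)$ and write $q=q(z)$. In $\A_z$, a value $v>z$ bids at least $zF(v)^{n-1}$. Since $F(v_{(1)})$ has density $nt^{n-1}$,
\[
M\ \ge\ z\int_{1-q}^1 nt^{2n-2}\,dt\ =\ \frac{nz}{m}\big(1-(1-q)^m\big)\ \ge\ \frac{nzq}{1+(m-1)q}.
\]
The last step follows from $(1-q)^{m-1}(1+(m-1)q)\le1$. Now take any auction, with interim allocation rules $x_i$. By~\eqref{eq:rev}, its revenue is at most
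\[
\sum_i\int zq(z)\,dx_i(z)\ \le\ \frac Mn\sum_i\big(1+(m-1)\,\E[x_i(v_i)]\big)\ \le\ \frac Mn\,(n+m-1).\qedhere
\]
\end{proof}

\section{Optimal crowdsourcing contests}

Both parts of the main theorem come from the same change of values.

\begin{definition}
The \emph{discounted value} of $z$ is $w(z)=\frac zn\sum_{j=0}^{n-1}F(z)^j$. The function $w$ is non-negative, continuous, and strictly increasing.
\end{definition}

\begin{lemma}\label{lem:main}
In every symmetric equilibrium, $\MP{\A}=n\int w(z)\,q(z)\,dx(z)-u$.
\end{lemma}

\begin{proof}
The largest bid is $b(v_{(1)})$. By~\eqref{eq:price}, its mean is $\int z\,\Prob[v_{(1)}\ge z]\,dx(z)-u$. The integrand is $z(1-F(z)^n)=n\,w(z)\,q(z)$.
\end{proof}

Compare this with~\eqref{eq:rev}. The quantity $n\int wq\,dx$ is the revenue of an auction that makes the same allocations to agents with values $w(v_i)$ and leaves no utility to the lowest value. It bounds $\MP{\A}$ from above, with equality when $u=0$.

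\paragraph{Static Contests.}
A static contest fixes prizes $a_1,\dots,a_n\ge0$ with sum $1$ and gives $a_k$ to the $k$th highest bid, breaking ties uniformly at random.

\begin{theorem}\label{thm:static}
Winner-take-all is an optimal static contest: every static $\A$ satisfies
\[
\MP{\A}\le\E[w(v_{(2)})]=\MP{\A_\ell}.
\]
\end{theorem}

\begin{proof}
The equality is Lemma~\ref{lem:main} applied to the second-price auction.

For the inequality, suppose first that $a_1\ge\dots\ge a_n\ge a_{n+1}:=0$ and that bids are strictly increasing. This is the case treated by the earlier proofs. The allocation is then a sum of $k$-unit Vickrey allocations with weights $a_k-a_{k+1}$. On discounted values the $k$-unit auction earns $k\,w(v_{(k+1)})$, so
\[
\MP{\A}\ \le\ \sum_{k=1}^n k(a_k-a_{k+1})\,\E[w(v_{(k+1)})]\ \le\ \E[w(v_{(2)})],
\]
because the coefficients $k(a_k-a_{k+1})$ are non-negative and sum to $1$.

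The definition also allows prizes out of order, and then different values may make the same bid. The following argument covers every prize vector and every symmetric equilibrium. Let $\mu$ be the measure $nq\,dx$. It has mass $n\E[x(v)]\le1$, and $\MP{\A}\le\int w\,d\mu$. As $w$ is non-negative and increasing, it suffices to show that $\mu((s,h))\le\Prob[v_{(2)}>s]$ at each continuity point $s\in V$ of $x$.

Call an agent a \emph{leader} if she bids more than $b(s)$. Let $p$ be the probability that a given agent is a leader, and let $N$ be the number of leaders. By Fubini's theorem,
\[
\mu((s,h))=n\,\E\big[(x(v)-x(s))^+\big]=\E[\text{total prize of the leaders}]-np\,x(s).
\]
The first term is at most $a_1\Prob[N=1]+\Prob[N\ge2]$. An agent of value $s$ could outbid all non-leaders at arbitrarily small extra cost, so in equilibrium $x(s)\ge a_1(1-p)^{n-1}$. Hence $np\,x(s)\ge a_1\Prob[N=1]$, and $\mu((s,h))\le\Prob[N\ge2]\le\Prob[v_{(2)}>s]$.
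\end{proof}

\paragraph{Symmetric Contests.}
Let $R$ be the revenue curve of the discounted values:
\[
R(q(z))=w(z)\,q(z)=\frac{z(1-F(z)^n)}{n},\qquad R(0)=0 .
\]
It is continuous on $[0,1]$, and its slope at $q(z)$ is
\[
\psi_n(z)=zF(z)^{n-1}-\frac{1-F(z)^n}{nf(z)} .
\]
This is the virtual value of~\cite{CHS11}, which is therefore Myerson's virtual value of $w(z)$.

Let $\iR$ be the least concave majorant of $R$. It is continuous, agrees with $R$ at $0$ and $1$, and is affine near any point where $\iR>R$. The \emph{ironed virtual value} $\ipsi(z)$ is the right derivative of $\iR$ at $q(z)$. It is non-decreasing in $z$.

\begin{theorem}\label{thm:opt}
Every symmetric contest satisfies $\MP{\A}\le\E[\max_i\ipsi(v_i)^+]$. Equality is attained by a contest of the following form. There is a closed set $B\ni0$ of allowed bids, each bid is rounded down to $B$, and the highest rounded bids share the reward equally if they are positive. In equilibrium, the reward is shared by the agents with the largest ironed virtual value, if that value is positive.
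\end{theorem}

In the language of~\cite{CHS11}, the reserve is the infimum of the positive allowed bids, and the other gaps in $B$ are the forbidden intervals.

\begin{proof}
Let $x_i(\mathbf v)$ be the share of agent $i$ at the value profile $\mathbf v$. Since $\iR(0)=0$, we have $\iR(q(z))=\E[\ipsi(v)\mathbf 1_{v\ge z}]$. Lemma~\ref{lem:main} and Fubini's theorem give
\begin{equation}\label{eq:chain}
\MP{\A}\le n\!\int\! R(q(z))\,dx(z)\le n\!\int\!\iR(q(z))\,dx(z)
=\E\Big[\sum_i\ipsi(v_i)\,x_i(\mathbf v)\Big]\le\E\Big[\max_i\ipsi(v_i)^+\Big].
\end{equation}
Now let $x$ come from sharing the reward equally among the agents with the largest positive ironed virtual value. Define $b$ by Theorem~\ref{thm:bne} with $u=0$. The first and last inequalities in~\eqref{eq:chain} are then tight. So is the middle one: wherever $\iR>R$, the function $\ipsi$ is locally constant, hence so is $x$, and $dx$ has no mass there.

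It remains to implement this rule with bids. The share $x(v)$ is a strictly increasing function of $\ipsi(v)^+$, vanishing exactly when it does. (For strictness between $v$ and $v'$, consider the event that all rivals lie between them.) The bid $b$ orders values as $x$ does. It also has the same zeros, since $c\,x(v)\le b(v)\le v\,x(v)$ for any $c>0$ below which $x$ vanishes. Such a $c$ exists: take $c=\ell$ if $\ell>0$, and note that if $\ell=0$ then $\iR(1)=0$, so $\ipsi<0$ near $0$.

Let $B$ be the closure of $\{0\}\cup b(V)$. If everyone bids according to $b$, the contest allocates as required. No deviation to $\{0\}\cup b(V)$ is profitable, by Theorem~\ref{thm:bne}. Any other bid in $B$ is a limit of such bids and ties no rival, so its utility is the limit of theirs. A bid outside $B$ is worse than its rounding.
\end{proof}

Conversely, an optimal symmetric contest must make~\eqref{eq:chain} tight. So it almost surely maximizes the ironed virtual surplus.

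\paragraph{Regularity and MHR.}
Often no intervals need to be forbidden above the reserve.

\begin{corollary}
If $\psi_n^+$ is non-decreasing, then $\A_r$ with $r=\inf\{z:\psi_n(z)>0\}$ is an optimal symmetric contest. This applies when $\psi_n$ is non-decreasing, and when the hazard rate $f/q$ is non-decreasing.
\end{corollary}

\begin{proof}
The curve $R$ is concave and increasing up to $q(r)$, and non-increasing afterwards. Hence $\iR=R$ on $[0,q(r)]$, and $\ipsi(z)$ is positive for $z>r$ and non-positive for $z<r$. So $\A_r$ makes~\eqref{eq:chain} tight. For the last claim we use the factorization from~\cite{CHS11},
\[
\psi_n(z)=F(z)^{n-1}\Big(z-\frac{q(z)}{nf(z)}\sum_{j=0}^{n-1}F(z)^{-j}\Big).
\]
If $f/q$ is non-decreasing, then both factors are non-decreasing, and the first is positive.
\end{proof}

\section{Prior-independent approximation}\label{sec:prior}

The contest $\A_\ell$ can be run without knowing $F$. To assess it we use a standard consequence of the theorem of Bulow and Klemperer~\cite{BK96}: with $n$ i.i.d.\ regular values, the second-price auction earns at least a $1-1/n$ fraction of the optimal revenue.

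\begin{theorem}
If $F$ is regular, then $\Rev{\OPT}\le\frac{2n-1}{n-1}\,\MP{\A_\ell}$. If $\psi_n$ is non-decreasing, then $\MP{\A_\ell}\ge(1-1/n)\,\MP{\A}$ for every symmetric contest $\A$.
\end{theorem}

\begin{proof}
For the first claim, combine the Bulow--Klemperer bound with Theorem~\ref{thm:util}, as in~\cite{CHS11}. For the second, apply the bound to the discounted values, which are regular by hypothesis. By Lemma~\ref{lem:main}, their second-price revenue is $\MP{\A_\ell}$ and their optimal revenue is at least $\MP{\A}$.
\end{proof}

\end{document}
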